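\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sa}{\mathscr{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}

\begin{document}

\title{Thin subbases for sums of three squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a set $A$ of squares with
\[ |A\cap[1,x]|\ll (x\log x)^{1/3} \]
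such that every positive integer not of the form $4^a(8b+7)$ is a sum of three elements of $A$. This extends Wirsing's theorem on sums of $h\geq 4$ squares to $h=3$, and sharpens the bound $x^{1/3+\eps}$ of Erd\H{o}s and Nathanson. In particular, the triangular numbers contain a basis of order $3$ of the same size.

The singular series for three squares is not bounded away from zero. We compensate for this by sampling with periodic weights that favor the integers having few representations.
\end{abstract}

\maketitle

\section{Introduction}
For $A\subseteq\Z_{\geq0}$ and $h\geq2$, write $A(x):=|A\cap[1,x]|$ and
\[ r_{A,h}(n):=\#\{(a_1,\ldots,a_h)\in A^h \mid a_1+\cdots+a_h=n\}. \]
A set whose $h$-fold sums have positive lower density must satisfy $A(x)\gg x^{1/h}$. The squares are much more numerous than this when $h\geq3$, and one may ask how many of them are needed in the classical theorems on sums of squares.

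For Lagrange's theorem, this question was taken up by Choi, Erd\H{o}s and Nathanson \cite{CEN} in 1980. Erd\H{o}s and Nathanson \cite{EN} found a set of squares that is a basis of order $4$ and has $A(x)\ll x^{3/8+\eps}$, and Z\"ollner \cite{Zol} lowered the exponent to $1/4+\eps$. In 1986, Wirsing \cite{Wir} proved that for every $h\geq4$ the squares contain a basis of order $h$ with
\begin{equation}\label{wirsing}
A(x)\ll (x\log x)^{1/h}
\end{equation}
(see also Spencer \cite{Spe}). Vu \cite{Vu} later obtained \eqref{wirsing} for $k$-th powers when $h$ is large in terms of $k$, and the number of summands was reduced by Wooley \cite{Woo} and Pliego \cite{Pli}.

\subsection{Three squares}
By the theorem of Legendre and Gauss, the positive integers that are sums of three squares are the numbers $4^an$ with $a\geq 0$ and $n$ in
\[ \Sa:=\{n\geq1 \mid n\not\equiv 0,4,7 \pmod 8\}. \]
Erd\H{o}s and Nathanson \cite{EN} showed that all of them can be represented using a set of squares with $A(x)\ll x^{1/3+\eps}$. We know of no later improvement. Our main result, in the case $F(x)=\log x$, establishes \eqref{wirsing} for $h=3$.

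\begin{thm}\label{MT}
Let $F$ be a regularly varying function with $\log x\ll F(x)\ll x^{1/50}$. There is a set $A$ of squares with
\[ A(x)\asymp (xF(x))^{1/3} \]
such that every sum of three squares is a sum of three elements of $A$. Moreover, $r_{A,3}(n)\gg F(n)$ for all large $n\in\Sa$.
\end{thm}

The number $8n+3$ lies in $\Sa$, and its representations involve only odd squares. Passing from $A$ to $\{(a-1)/8 \mid a\in A \text{ odd}\}$, we obtain a thin version of Gauss's theorem on triangular numbers.

\begin{cor}
There is a set $T$ of triangular numbers with $T(x)\asymp(x\log x)^{1/3}$ such that every $n\geq0$ is a sum of three elements of $T$, and $r_{T,3}(n)\gg\log n$.
\end{cor}

\begin{xrem}
By counting, the size of $A$ is optimal for the stated lower bound on $r_{A,3}$. We do not decide whether the logarithm can be removed if one only asks that $r_{A,3}(n)\geq1$ on $\Sa$; for the corresponding problem with four squares, see Nathanson \cite{Nat}. Our constants are ineffective, since we use Siegel's theorem.
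\end{xrem}

\subsection{Weighted representations}
Let $\Rc(n):=\{\mathbf x\in\Z^3 \mid |\mathbf x|^2=n\}$ and $R(n):=|\Rc(n)|$, and let $R^*(n)$ count the primitive vectors in $\Rc(n)$. With $\chi_n:=\leg{-4n}{\cdot}$, the formulas of Gauss and Dirichlet (see \cite{Bat}) give
\begin{equation}\label{gauss}
R^*(n)\asymp \sqrt n\,L(1,\chi_n)\qquad(n\in\Sa).
\end{equation}
Every $n\in\Sa$ can be written as $n=dm^2$, with $d\in\Sa$ squarefree and $m$ odd. Since $L(1,\chi_{dl^2})\geq L(1,\chi_d)\varphi(l)/l$, we also have
\begin{equation}\label{gauss2}
R(n)=\sum_{l\mid m}R^*(dl^2)\gg\sqrt n\,L(1,\chi_d).
\end{equation}
Siegel's theorem $L(1,\chi_d)\gg d^{-\eps}$ shows that $R^*(n)\gg n^{1/2-\eps}$ on $\Sa$.

The probabilistic method of Erd\H{o}s \cite{Erd} leads to \eqref{wirsing} when each integer to be represented has at least a constant multiple of the average number of representations. For three squares this fails, because $L(1,\chi_n)$ takes arbitrarily small values. The main step of the paper is to restore this property by weighting the variables. For $w:\Z\to\R_{\geq0}$, put
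\[ R_w(n):=\sum_{\mathbf x\in\Rc(n)}w(x_1)w(x_2)w(x_3), \]
and let $\Sa_N:=\Sa\cap(N/2,N]$.

\begin{thm}\label{MTw}
For every large $N$ there is an even function $w:\Z\to\R_{\geq0}$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $w(x)\ll N^{1/100}$ for all $x$;
\item $\sum_{|x|\leq y}w(x)\ll y$ for all $y\geq N^{2/5}$;
\item $R_w(n)\gg\sqrt N$ for all but $O(N^{3/10})$ integers $n\in\Sa_N$.
\end{enumerate}
\end{thm}

If $L(1,\chi_n)$ is small, then as a rule the symbols $\chi_n(p)$ have a negative bias on some block of primes. In Section \ref{sec-bias} we construct a weight of mean $1$ that multiplies the number of representations of all such $n$ by a factor exponential in the size of the block. The gain is large enough that the weights of all blocks can be added with bounded total mean. The same construction handles the square classes $\{dm^2\}$ that escape the rule, except possibly one attached to a Landau--Siegel zero. That class is treated in Section \ref{sec-exc}, using the divisibility of its members by $d$.

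\begin{xrem}
The preprint \cite{OAI} gives a zero-free half-plane for Dirichlet $L$-functions, which would make Section \ref{sec-exc} unnecessary. Our proof does not depend on it.
\end{xrem}

\begin{ntt}
Throughout, $N$ is large, $p$ is prime, $\tau$ is the divisor function and $e(t):=e^{2\pi it}$. For $n\in\Sa$, the letters $d,m$ refer to the factorization $n=dm^2$ above. Statements involving $\eps$ hold for every $\eps>0$, and implied constants may depend on $\eps$ and $F$. A \emph{periodic weight} is an even function $u:\Z\to\R_{\geq0}$ with period at most $N^{2/5}$. Its \emph{mean} is its average over a period.
\end{ntt}

\section{Random subbases: Theorem \ref{MT}}
In this section we deduce Theorem \ref{MT} from Theorem \ref{MTw}. We use the following lower tail estimate \cite[Theorem 2.14]{JLR}.

\begin{lem}[Janson's inequality]\label{janson}
Let $X$ be a random subset of a finite set, with elements chosen independently, and let $Y$ count the members of a family $\mathcal T$ of subsets that are contained in $X$. Put $\mu:=\E(Y)$ and $\Delta:=\sum\Pr(S\cup S'\subseteq X)$, the sum being over ordered pairs of distinct intersecting $S,S'\in\mathcal T$. Then
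\[ \Pr(Y\leq\mu/2)\leq\exp\Big(-\frac{\mu^2}{8(\mu+\Delta)}\Big). \]
\end{lem}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $N$ be a large power of $2$, let $w$ be as in Theorem \ref{MTw}, and put
\[ \rho_N:=CF(N)^{1/3}N^{-1/6}, \]
where $C$ is a large constant. Form $X_N$ by selecting each integer $x\in[N^{2/5},N^{1/2}]$ independently with probability $\rho_Nw(x)$. These probabilities are $O(N^{-1/10})$.

Suppose that $n\in\Sa_N$ satisfies the bound in (iii). Let $\mathcal T$ be the family of sets of three distinct integers $\geq N^{2/5}$ whose squares add up to $n$. By the divisor bound, $O(N^\eps)$ vectors in $\Rc(n)$ have a prescribed coordinate, and $O(N^\eps)$ have two coordinates of equal absolute value. By (i), the vectors that do not arise from $\mathcal T$ by permutations and sign changes therefore contribute $O(N^{2/5+3/100+\eps})$ to $R_w(n)$. Hence
\[ \mu\gg\rho_N^3\sqrt N=C^3F(N). \]
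Each member of $\mathcal T$ meets $O(N^\eps)$ others, so $\Delta\ll\mu N^{-1/10+\eps}$. If $C$ is large enough, Lemma \ref{janson} gives $\Pr(Y\leq\mu/2)\leq N^{-2}$.

By (ii) and Chernoff's inequality, applied at dyadic values of $y\geq N^{2/5}$, with probability $1-o(1)$ we also have
\begin{equation}\label{sizeX}
|X_N\cap[0,y]|\ll\rho_N\min\{y,\sqrt N\}\qquad(y\geq1).
\end{equation}
Fix $X_N$ satisfying \eqref{sizeX} for which each of these $n$ has $\gg F(N)$ representations.

Each of the $O(N^{3/10})$ remaining $n\in\Sa_N$ has $\gg N^{1/2-\eps}$ representations, of which $O(N^{0.49+\eps})$ have a coordinate of absolute value less than $N^{0.49}$. For each such $n$, choose $\lceil F(N)\rceil$ representations with all coordinates at least $N^{0.49}$. Let $X_N'$ be the set of coordinates used, so that $|X'_N|\ll N^{0.32}$.

Let $X$ be the union of all the sets $X_N\cup X_N'$ and of a sufficiently long initial segment of $\Z_{\geq0}$. Then every $n\in\Sa$ is a sum of three squares of elements of $X$. By regular variation, large $n\in\Sa$ have $\gg F(n)$ such representations. Moreover, $F(2N)/F(N)\to2^\kappa$ for some $0\leq\kappa\leq1/50$, so along powers of $2$ the quantity $\rho_N\sqrt N$ grows geometrically and $\rho_N$ decays geometrically. Thus
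\[ X(y)\ll\sum_{N\leq y^2}\rho_N\sqrt N+y\sum_{N>y^2}\rho_N+y^{32/49}\ll(y^2F(y^2))^{1/3}. \]
The set $A:=\{4^at^2 \mid a\geq0,\ t\in X\}$ represents every sum of three squares, and summing over $a$ gives $A(x)\ll(xF(x))^{1/3}$. The reverse inequality follows from $(A(x)+1)^3\geq\sum_{n\leq x}r_{A,3}(n)\gg xF(x)$.
\end{proof}

\section{Weights for biased integers}\label{sec-bias}
Let $W$ be odd and squarefree. We call $n=dm^2\in\Sa_N$ \emph{$W$-generic} if $d\nmid W$ and the largest divisor of $m$ composed of primes dividing $W$ is at most $N^{2/5}$. This section is devoted to the following result.

\begin{prop}\label{amplify}
There are absolute constants $c_0,C_0>0$ with the following property. Let $0<\beta\leq1$ and $y\geq C_0\beta^{-4}$. Let $\Pc$ be a set of $k\geq 1$ primes in $(y,2y]$ with product $W\leq N^{1/400}$, and let $\eta_p\in\{\pm1\}$ for $p\in\Pc$. Then there is a periodic weight $u\leq W$ of mean $1$ such that
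\[ R_u(n)\gg y^{-9}\exp(c_0\beta^2k)\,R^*(n) \]
for every $W$-generic $n\in\Sa_N$ satisfying $\sum_{p\in\Pc}\eta_p\leg np\geq\beta k$.
\end{prop}

\subsection{Representations in residue classes}
Let $S_{3/2}(Q,\psi)$ be the space of cusp forms of weight $3/2$, level $Q$ and character $\psi$, with norm $\|g\|^2=\int_{\Gamma_0(Q)\backslash\mathbb H}|g(z)|^2y^{-1/2}\,\mathrm dx\,\mathrm dy$. Let $U$ be the subspace spanned by unary theta series. The Fourier coefficients of forms in $U$ are supported on integers $tl^2$ with $4t\mid Q$. We need the bound of Iwaniec \cite{Iwa} and Duke \cite{Duk} with polynomial dependence on the level. The following is a weakened form of \cite[Theorem 1]{Wai}.

\begin{lem}[Waibel]\label{waibel}
Let $g=\sum_{n\geq1}c(n)e(nz)\in S_{3/2}(Q,\psi)$ be orthogonal to $U$. If $n=tv^2l^2$ with $t$ squarefree, $v\mid Q^\infty$ and $(l,Q)=1$, then
\[ |c(n)|^2\ll\|g\|^2\,n^{1/2}\big(n^{3/7}+vQ^{1/2}\big)(nQ)^\eps. \]
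\end{lem}

Let $\Rc_W(n)$ be the set of $\mathbf a\in(\Z/W\Z)^3$ such that $|\mathbf a|^2\equiv n\pmod W$ and $\mathbf a\not\equiv\mathbf 0\pmod p$ for every $p\mid W$. Write $R(n;\mathbf a)$ for the number of vectors of $\Rc(n)$ in the class $\mathbf a$.

\begin{lem}\label{equi}
Let $W\leq N^{1/400}$ be odd and squarefree, and let $n\in\Sa_N$ be $W$-generic. Then
\[ R(n;\mathbf a)\geq\frac{R^*(n)}{2|\Rc_W(n)|}\qquad(\mathbf a\in\Rc_W(n)). \]
\end{lem}
\begin{proof}
We follow the classical argument that locally equivalent theta series differ by a cusp form. The lattice $L=W\Z^3$, with quadratic form $|\mathbf x|^2$, has dual $L'=(2W)^{-1}\Z^3$. For $\nu\in D:=L'/L$, put
\[ \Theta_\nu(z):=\sum_{\mathbf x\in\nu}e(|\mathbf x|^2z). \]
By Poisson summation (see \cite[Theorem 4.1]{Bor}), for $\gamma$ in the metaplectic cover of $\mathrm{SL}_2(\Z)$ one has $\Theta_\nu|_{3/2}\gamma=\sum_{\nu'\in D}\varrho(\gamma)_{\nu\nu'}\Theta_{\nu'}$. Here $\varrho$ is the Weil representation, which is unitary and commutes with the isometries of $D$. The constant term of $\Theta_\nu|_{3/2}\gamma$ is $\varrho(\gamma)_{\nu0}$, so it depends only on the orbit of $\nu$ under these isometries.

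Let $\mathbf a,\mathbf b\in\Rc_W(n)\subseteq\Z^3/W\Z^3\subseteq D$. For each $p\mid W$, Witt's theorem provides an element of $\mathrm O_3(\F_p)$ taking $\mathbf a$ to $\mathbf b$ modulo $p$. It is a product of reflections, so it lifts to $\mathrm O_3(\Z_p)$ and acts on the $p$-part $p^{-1}\Z_p^3/p\Z_p^3$ of $D$. The $2$-parts of $\mathbf a$ and $\mathbf b$ vanish. Thus $\mathbf a$ and $\mathbf b$ lie in one orbit, and $f:=\Theta_{\mathbf a}-\Theta_{\mathbf b}$ vanishes at every cusp. By \cite[Proposition 2.1]{Shi}, $f$ is then a cusp form of weight $3/2$ on $\Gamma_1(4W^2)$.

For $z=x+iy$ with $y\geq\sqrt3/2$ and every $\gamma$, we have
\[ \big|(f|_{3/2}\gamma)(z)\big|\leq2\sum_{\mathbf 0\neq\mathbf x\in L'}e^{-2\pi|\mathbf x|^2y}\ll W^3e^{-y/W^2}. \]
Since $\Gamma_1(4W^2)$ has index $O(W^4)$, the squared Petersson norm of $f$ on this group is $O(W^{11})$. Decompose $f$ orthogonally into $O(W^2)$ forms $f_\psi\in S_{3/2}(4W^2,\psi)$, so that $\|f_\psi\|^2\ll W^{11}$. As $d\nmid W$, the projection of $f_\psi$ to $U$ has $n$-th coefficient zero. Applying Lemma \ref{waibel} to the projection to $U^\perp$, with $v\leq N^{2/5}$, gives
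\[ R(n;\mathbf a)-R(n;\mathbf b)\ll W^8N^{13/28+\eps}. \]
Now average over $\mathbf b$. We have $\sum_{\mathbf b}R(n;\mathbf b)\geq R^*(n)\gg N^{1/2-\eps}$ and $|\Rc_W(n)|\leq W^3$. The lemma follows because $11/400<1/28$.
\end{proof}

\subsection{Local weights}
For functions $f_1,f_2,f_3:\F_p\to\R_{\geq0}$, define
\[ \sigma_p(n;f_1,f_2,f_3):=\frac1{|\Rc_p(n)|}\sum_{\mathbf x\in\Rc_p(n)}f_1(x_1)f_2(x_2)f_3(x_3). \]
We construct a small family of triples that, on average, favors the integers with a prescribed Legendre symbol.

\begin{lem}\label{local}
Let $p$ be a large prime, $\eta\in\{\pm1\}$ and $0<\theta\leq1/2$. There is a family of triples $(f_1,f_2,f_3)$ of nonnegative functions of mean $1$ on $\F_p$, indexed by a set $\Omega_p$ with $|\Omega_p|\leq p^2$, such that for every integer $n$,
\[ \frac{1}{|\Omega_p|}\sum_{\Omega_p}\log\sigma_p(n;f_1,f_2,f_3)\geq\theta^2\eta\leg np-O(\theta^4+p^{-1/2}). \]
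\end{lem}
\begin{proof}
Write $\chi$ for the Legendre symbol, and let $\Omega_p:=\{(a,b)\in\F_p^2 \mid ab(a^2+b^2)\neq0\}$, a set of size $p^2+O(p)$. For $(a,b)\in\Omega_p$, put $s:=a^2+b^2$ and
\[ f_1(x):=1-\theta+\theta p\mathbf 1_{x=a},\quad f_2(x):=1-\theta+\theta p\mathbf 1_{x=b},\quad f_3(x):=\frac{1+\eta\chi(x^2+s)}{1-\eta/p}. \]
These have mean $1$, since $\sum_x\chi(x^2+s)=-1$.

The congruence $|\mathbf x|^2\equiv n$ has $p^2+O(p)$ solutions, and $f_1(0)f_2(0)f_3(0)\ll1$. Expanding $f_1f_2$, we find that
\[ |\Rc_p(n)|\,\sigma_p=(1-\theta)^2\Sigma+\theta(1-\theta)p(\Sigma_a+\Sigma_b)+\theta^2p^2\Sigma'+O(1), \]
where
\[ \Sigma:=\sum_{|\mathbf x|^2=n}f_3(x_3),\qquad\Sigma_t:=\sum_xf_3(x)\big(1+\chi(n-t^2-x^2)\big),\qquad\Sigma':=\sum_{x^2=n-s}f_3(x). \]
A nonzero element of $\F_p$ is a sum of two squares in $p\pm1$ ways, and zero in at most $2p$ ways. Hence $\Sigma=p^2+O(p)$, and in particular $\sigma_p\geq1/5$ for all $(a,b)$.

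Apart from $O(p)$ pairs $(a,b)$, we have $n\notin\{\pm a^2,\pm b^2\}$. In that case $(x^2+s)(n-t^2-x^2)$ is squarefree for $t=a,b$, so Weil's bound gives $\Sigma_a,\Sigma_b=p+O(\sqrt p)$. Finally,
\[ (1-\eta/p)\,\Sigma'=(1+\chi(n-s))(1+\eta\chi(n))=:1+Z, \]
with $-1\leq Z\leq3$. For these pairs $\sigma_p=1+\theta^2Z+O(p^{-1/2})$, and so
\[ \log\sigma_p=\theta^2Z+O(\theta^4+p^{-1/2}). \]
The count of solutions above also shows that $\sum_{a,b\in\F_p}\chi(n-a^2-b^2)\ll p$. Therefore $Z$ has average $\eta\chi(n)+O(1/p)$ over $\Omega_p$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{amplify}}
Apply Lemma \ref{local} to each $p\in\Pc$, with $\eta=\eta_p$ and $\theta^2=c\beta$ for a small absolute constant $c>0$. Independent choices at the different primes would produce too many weights, so we couple them. Number the elements of each $\Omega_p$ starting from $0$, and for $t\in[0,1)$ select the element with number $\lfloor t|\Omega_p|\rfloor$. As $t$ varies, the number $T$ of distinct selections satisfies
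\[ T\leq\sum_{p\in\Pc}|\Omega_p|\ll y^3. \]
For each selection and $i=1,2,3$, let $G_i(x)$ be the product over $p\in\Pc$ of the corresponding functions $f_i(x)$. It has period $W$ and mean $1$. Let $u$ be the average of the $6T$ functions $G_i(\pm x)$. Then $u$ is a periodic weight of period $W$ and mean $1$, so $u\leq W$.

Let $n$ be as in the statement. For uniformly distributed $t$, the selected element of each $\Omega_p$ is uniformly distributed. Hence some selection satisfies
\[ \sum_{p\in\Pc}\log\sigma_p\geq k\big(c\beta^2-O(c^2\beta^2+y^{-1/2})\big)\geq c_0\beta^2k, \]
where $c_0:=c/2$, provided that $c$ is small and $C_0$ is large. For this selection, Lemma \ref{equi} and the Chinese remainder theorem give
\[ (6T)^3R_u(n)\geq\sum_{\mathbf a\in\Rc_W(n)}G_1(a_1)G_2(a_2)G_3(a_3)R(n;\mathbf a)\geq\frac12R^*(n)\prod_{p\in\Pc}\sigma_p, \]
as required.\hfill$\square$

\section{The exceptional square class}\label{sec-exc}
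The gain in Proposition \ref{amplify} is at most $\exp(O(\log N/\log\log N))$. We now deal with a square class whose deficiency may be larger than this.

\begin{prop}\label{siegel}
Fix $c>0$. Suppose that $d\in\Sa$ is squarefree, $d\leq N^{2/5}$, and
\[ L(1,\chi_d)<\exp(-c\log N/\log\log N). \]
If $N$ is large in terms of $c$, there is a periodic weight $u\leq N^{1/100}$ of mean at most $8$ such that $R_u(n)\geq\sqrt N$ for every $n\in\Sa_N$ with squarefree part $d$.
\end{prop}

\subsection{Congruent pairs}
We need a variant of Linnik's basic lemma (see \cite{EMV}). Since $d$ may be as small as $N^{o(1)}$, we cannot afford the usual factor $N^\eps$, so we include a proof. Put $\tau_*:=\max_{l\leq4N}\tau(l)$.

\begin{lem}\label{orth}
For $a,c\geq1$, the number of pairs of orthogonal vectors $\mathbf u,\mathbf v\in\Z^3$ with $|\mathbf u|^2=a$ and $|\mathbf v|^2=c$ is $O(\tau(a)^2\tau(c)^2\gcd(a,c))$.
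\end{lem}
\begin{proof}
On dividing each vector by the greatest common divisor of its coordinates, it suffices to prove the bound $O(\tau(a)\tau(c)\gcd(a,c))$ for primitive $\mathbf u,\mathbf v$.

The lattice $M:=\Z^3\cap\mathbf u^\perp$ has Gram determinant $a$. Complete $\mathbf v$ to a basis $\mathbf v,\mathbf v'$ of $M$ with $b:=\mathbf v\cdot\mathbf v'\in[0,c)$. Then $c|\mathbf v'|^2-b^2=a$. Thus $b$ determines the Gram matrix of this basis, and $b^2\equiv-a\pmod c$. This congruence has $O(\tau(c)\gcd(a,c))$ solutions.

Fix $b$, and so regard $M$ with its basis as a fixed abstract lattice. Choose $\mathbf z\in\Z^3$ with $\mathbf z\cdot\mathbf u=1$. Then $\Z^3=M+\Z\mathbf z$ and $\mathbf z=\mathbf u/a+\mathbf y$, where $\mathbf y$ lies in the dual lattice $M^*$ for the dot product. The class of $\mathbf y$ in $M^*/M$ determines $(\mathbf u,\mathbf v)$ up to the $48$ isometries of $\Z^3$. If $s\mathbf y\in M$, then $s\mathbf u/a\in\Z^3$ and so $a\mid s$. As $|M^*/M|=a$, the class of $\mathbf y$ is a generator. Furthermore, $|\mathbf y|^2\equiv-1/a\pmod1$. Any other class that occurs is therefore of the form $s\mathbf y$ with $s^2\equiv1\pmod a$, and there are $O(\tau(a))$ of these.
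\end{proof}

\begin{lem}\label{linnik}
For $1\leq n\leq N$ and $q\geq1$, the number of pairs $\mathbf x,\mathbf x'\in\Rc(n)$ with $\mathbf x\equiv\mathbf x'\pmod q$ is $O(\tau_*^5(\sqrt N+N/q^2))$.
\end{lem}
\begin{proof}
The pairs with $\mathbf x'=\pm\mathbf x$ number at most $2R(n)\ll\tau_*\sqrt N$. For the others, $\mathbf u:=(\mathbf x-\mathbf x')/q$ and $\mathbf v:=\mathbf x+\mathbf x'$ are nonzero and orthogonal, with $|\mathbf v|^2=4n-q^2|\mathbf u|^2$. By Lemma \ref{orth}, their number is
\[ \ll\tau_*^4\sum_{a<4n/q^2}\gcd(a,4n)\ll\tau_*^5N/q^2.\qedhere \]
\end{proof}

\subsection{Proof of Proposition \ref{siegel}}
Implied constants in this proof may depend on $c$. Siegel's theorem and the hypothesis give $\exp(c\log N/\log\log N)\ll d^\eps$. Since $\tau_*\leq\exp(O(\log N/\log\log N))$, it follows that
\begin{equation}\label{small}
\tau_*\ll d^\eps,\qquad\log N\ll d^\eps.
\end{equation}
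In particular, $d\to\infty$ with $N$.

Put $K:=\lfloor d^{1/100}\rfloor$, and let $\Phi(t):=\sum_{|l|<K}(1-|l|/K)e(lt)$ be the Fej\'er kernel, so that $0\leq\Phi\leq K$. For a uniformly random $\lambda\in\Z/d\Z$, consider the periodic weight
\[ u_\lambda(x):=\Phi(\lambda x^2/d). \]
As $d$ is squarefree, the expected mean of $u_\lambda$ is $\sum_{|l|<K}(1-|l|/K)\gcd(l,d)/d\leq2$. So $u_\lambda$ has mean at most $8$ with probability at least $3/4$.

Expand
\[ \Phi(s)\Phi(t)\Phi(s+t)=\sum_{|k_1|,|k_2|<2K}b_{\mathbf k}\,e(k_1s+k_2t). \]
The coefficients $b_{\mathbf k}$ are nonnegative with sum $K^3$, and $b_{\mathbf 0}=\sum_{|l|<K}(1-|l|/K)^3\geq K/8$. Let $n\in\Sa_N$ have squarefree part $d$. On $\Rc(n)$ we have $x_3^2\equiv-x_1^2-x_2^2\pmod d$, and hence
\begin{equation}\label{expand}
R_{u_\lambda}(n)=b_{\mathbf 0}R(n)+\sum_{\mathbf k\neq\mathbf 0}b_{\mathbf k}S_{\mathbf k}(\lambda),\qquad S_{\mathbf k}(\lambda):=\sum_{\mathbf x\in\Rc(n)}e\Big(\frac{\lambda(k_1x_1^2+k_2x_2^2)}d\Big).
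\end{equation}

Fix $\mathbf k\neq\mathbf 0$ and an integer $t$, and consider the congruences
\[ x_1^2+x_2^2+x_3^2\equiv0,\qquad k_1x_1^2+k_2x_2^2\equiv t. \]
Modulo a prime $p\nmid\gcd(k_1,k_2)$ they are independent linear equations in the $x_i^2$, so they have at most $8p$ solutions. Modulo any other prime they have at most $8p^2$. They thus have $O(Kd^{1+\eps})$ solutions modulo $d$. Applying the Cauchy--Schwarz inequality over these residue classes, and then Lemma \ref{linnik} and \eqref{small}, we obtain
\begin{align*}
\E|S_{\mathbf k}(\lambda)|^2&=\sum_{t\bmod d}\#\{\mathbf x\in\Rc(n) \mid k_1x_1^2+k_2x_2^2\equiv t \ (\mathrm{mod}\ d)\}^2\\
&\ll Kd^{1+\eps}(\sqrt N+N/d^2)\ll KNd^{-1/4+\eps},
\end{align*}
where the last step uses $\sqrt N\geq d^{5/4}$.

By Minkowski's inequality, the sum over $\mathbf k\neq\mathbf 0$ in \eqref{expand} has root mean square $O(K^{7/2}d^{-1/8+\eps}\sqrt N)$. This is $o(R(n))$, because $R(n)\gg d^{-\eps}\sqrt N$ by \eqref{gauss2}. Therefore
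\begin{equation}\label{goodlambda}
R_{u_\lambda}(n)\geq KR(n)/16
\end{equation}
with probability $1-o(1)$, uniformly in $n$.

Choose $H:=\lceil2\log N\rceil$ values of $\lambda$ independently and uniformly among those for which $u_\lambda$ has mean at most $8$. A given $n$ fails \eqref{goodlambda} for all of them with probability at most $2^{-H}<1/N$. We may thus fix the values so that each $n$ satisfies \eqref{goodlambda} at least once. The average $u$ of the corresponding weights has $R_u(n)\geq KR(n)/(16H^3)$, which exceeds $\sqrt N$ by \eqref{small}.\hfill$\square$

\section{Construction of the weight: Theorem \ref{MTw}}

\subsection{Short Euler products}
Put $J:=\lfloor(\log N)^{1/6}\rfloor$ and $z:=2^{J+1}$. It is well known that $L(1,\chi)$ is usually approximated by a short Euler product (see, e.g., \cite{GS}). We record the version that we need.

\begin{lem}\label{euler}
There is a set $\mathcal D$ of squarefree elements of $\Sa\cap[1,N]$, with $|\mathcal D|\leq\exp((\log N)^{19/20})$, such that every $n=dm^2\in\Sa_N$ with $d\notin\mathcal D$ satisfies
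\[ d>\exp((\log N)^{9/10}),\qquad L(1,\chi_n)\asymp\exp\Big(\sum_{p\leq z}\frac{\chi_n(p)}p\Big). \]
\end{lem}
\begin{proof}
By the zero-density theorem \cite[Theorem 12.2]{Mon}, for $0<\delta\leq1/5$ the $L$-functions of primitive characters of conductor at most $Q$ have, in total, $O((Q^2T)^{3\delta}(\log QT)^{14})$ zeros with real part $\geq1-\delta$ and imaginary part in $[-T,T]$. Take $Q=4N$, $T=N$ and $\delta=(\log N)^{-1/12}$. Let $\mathcal D$ consist of the $d$ for which $L(s,\chi_d)$ has such a zero, together with those not exceeding $\exp((\log N)^{9/10})$. Distinct $d$ correspond to distinct primitive characters, so $\mathcal D$ has the stated size.

Let $d\notin\mathcal D$. For $z\leq x\leq\exp(N^{1/10})$, the explicit formula \cite[Chapter 19]{Dav}, truncated at height $\min\{x,N\}$, gives
\[ \sum_{p\leq x}\chi_d(p)\log p\ll x^{1-\delta}(\log N)^2+\frac{x(\log Nx)^2}{\min\{x,N\}}+x^{1/2}\ll\frac x{\log x}, \]
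since $\log N\ll(\log x)^6$. For larger $x$ the same bound follows from the Siegel--Walfisz theorem. By partial summation, $\sum_{p>z}\chi_d(p)/p\ll1$. Finally, $\chi_n(p)=\chi_d(p)$ unless $p\mid m$, and $\sum_{p\mid m,\,p>z}1/p\leq(\log N)/z\ll1$. The lemma now follows from the Euler product for $L(1,\chi_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{MTw}}
We shall take
\[ w:=1+w_1+w_2+w_3, \]
where each $w_i$ is $O(N^{1/100})$ and is a sum of periodic weights whose means have bounded total. Properties (i) and (ii) are then immediate. To prove (iii) for a given $n$, it suffices to prove it with $w$ replaced by one of the four summands.

\medskip\noindent
\textbf{(1)} \underline{The case $d\notin\mathcal D$.}
Let $j_0$ be a large constant. For $j_0\leq j\leq J$, divide the primes in $(2^j,2^{j+1}]$ into blocks of $j^4$ consecutive primes, leaving fewer than $j^4$ unused. We call these the blocks of \emph{level} $j$. The product $W$ of the primes in a block satisfies
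\begin{equation}\label{Wsize}
W\leq\exp(O((\log N)^{5/6})).
\end{equation}
For a block $\Pc$ of level $j$, let $u_\Pc$ be given by Proposition \ref{amplify} with $y=2^j$, $\beta=1/j$ and $\eta_p=-\leg{-1}p$. Put
\[ w_1:=\sum_{j=j_0}^J4^{-j}\sum_{\Pc\text{ of level }j}u_\Pc. \]
There are at most $2^j$ blocks of level $j$, so the coefficients have sum at most $1$.

We discard the $n\leq N$ that are divisible by $v^2$ for some $v>N^{2/5}$ composed of primes from a single block. By \eqref{Wsize}, their number is at most
\[ \sum_\Pc\sum_{\substack{v\mid W^\infty\\ v>N^{2/5}}}\frac N{v^2}\leq N^{1/4}\sum_\Pc\prod_{p\in\Pc}(1-p^{-1/8})^{-1}\leq N^{1/4+o(1)}. \]
Let $n\in\Sa_N$ be one of the remaining integers, with $d\notin\mathcal D$. By \eqref{Wsize} and Lemma \ref{euler}, we have $d>W$ for every block, so $n$ is $W$-generic.

Call a block $\Pc$ of level $j$ \emph{biased} if $\sum_{p\in\Pc}\chi_n(p)\leq-j^3$. Suppose that no block of level $j$ is biased. Replacing each $1/p$ by the reciprocal of the least prime of its block, and omitting the unused primes, causes a total error $O(j^42^{-j})$. Hence, by Chebyshev's estimate,
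\begin{equation}\label{unbiased}
\sum_{2^j<p\leq2^{j+1}}\frac{\chi_n(p)}p\geq-\frac{\pi(2^{j+1})}{j2^j}-O(j^42^{-j})\geq-O(j^{-2}).
\end{equation}
If there is no biased block at any level, Lemma \ref{euler} gives $L(1,\chi_n)\gg1$, and so $R(n)\gg\sqrt N$. Otherwise, let $j$ be the highest level containing a biased block $\Pc$. Using \eqref{unbiased} for the higher levels and Mertens' theorem for $p\leq2^{j+1}$, we get $L(1,\chi_n)\gg1/j$. Since $\eta_p\leg np=-\chi_n(p)$, Proposition \ref{amplify} and \eqref{gauss} yield
\[ R_{w_1}(n)\geq4^{-3j}R_{u_\Pc}(n)\gg\frac{\exp(c_0j^2)}{j\,2^{15j}}\sqrt N\gg\sqrt N. \]

\medskip\noindent
\textbf{(2)} \underline{The case $d\in\mathcal D$, with $L(1,\chi_d)$ not too small.}
Put
\[ y:=(\log N)^2,\qquad k:=\Big\lfloor\frac{\log N}{1000\log\log N}\Big\rfloor. \]
By the prime number theorem, we can choose $\lceil\log N\rceil$ disjoint sets $\Pc$ of $k$ primes in $(y,2y]$. Each has product $W\leq N^{1/400}$. For each $d\in\mathcal D$ and each such $\Pc$ with $(d,W)=1$, apply Proposition \ref{amplify} with $\beta=1$ and $\eta_p=\leg dp$. Let $w_2$ be the average of the resulting weights. Their number $B$ is at most $|\mathcal D|\lceil\log N\rceil$, so $B=e^{o(k)}$.

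Suppose that $n\in\Sa_N$ has $d\in\mathcal D$ and $L(1,\chi_d)\geq e^{-c_0k/2}$. If $d=1$, then $R(n)\gg\sqrt N$ by \eqref{gauss2}. Let $d>1$. As $n$ has fewer than $\log N$ prime factors exceeding $y$, one of the sets $\Pc$ has $(n,W)=1$. Then $n$ is $W$-generic, and $\eta_p\leg np=1$ for all $p\in\Pc$. Since $L(1,\chi_n)\gg L(1,\chi_d)/\log N$, we conclude that
\[ R_{w_2}(n)\gg B^{-3}y^{-9}e^{c_0k}R^*(n)\gg e^{(c_0/2-o(1))k}\sqrt N\gg\sqrt N. \]

\medskip\noindent
\textbf{(3)} \underline{The remaining square class.}
By the Landau--Page theorem, all but at most one of the real primitive characters $\chi$ of conductor at most $4N$ satisfy $L(1,\chi)\gg1/\log N$ (see \cite[Theorem 11.4 and Corollary 11.10]{MV}). So at most one $d\in\mathcal D$ has $L(1,\chi_d)<e^{-c_0k/2}$. If such a $d$ exists and $d\leq N^{2/5}$, let $w_3$ be the weight given by Proposition \ref{siegel}, which covers every $n\in\Sa_N$ in this square class. Otherwise put $w_3:=0$. If $d>N^{2/5}$, we discard the at most $\sqrt{N/d}\leq N^{3/10}$ integers $dm^2\leq N$.

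\medskip
The three cases cover $\Sa_N$, and we have discarded $O(N^{3/10})$ integers in total. This proves (iii).\hfill$\square$

\end{document}
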